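# Dynamic approximation schemes on minor-free graphs in polylogarithmic worst-case time

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G$ be a graph on a fixed set $V$ of $n$ vertices, with weights $w:V\to\mathbb R_{\ge0}$. An update inserts an edge, deletes an edge, or changes one weight. Let $\mathrm{IS}$ be the maximum weight of an independent set and $\mathrm{DS}$ the minimum weight of a dominating set.

**Previous results.** Korhonen, Nadara, Pilipczuk and Sokołowski [1] gave a dynamic version of Baker's technique [2]. On *apex-minor-free* graphs they maintain a $(1-\varepsilon)$-approximation of $\mathrm{IS}$. If the maximum degree is also *bounded*, they maintain a $(1+\varepsilon)$-approximation of $\mathrm{DS}$. Their *amortized* update time is
$$2^{2^{O(1/\varepsilon^2)}}\cdot n^{O(\log\log\log n/\sqrt{\log\log n})}.$$
They asked whether one can exclude an arbitrary minor, remove the degree bound, achieve polylogarithmic time, or obtain worst-case bounds.

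To our knowledge, theirs are still the best dynamic approximation schemes for these problems. Later work is faster, but needs bounded treewidth or gives only constant factors.

- Korhonen [3] maintains exact dynamic programs on graphs of treewidth $k$ in amortized time $2^{O(k)}\log n$.
- Bertram, Haun, Jensen and Korhonen [4] maintain kernels, and hence constant-factor estimates, for unweighted problems such as planar dominating set. Their amortized time is $O(\log n)$.
- Bukov and Solomon [5] maintain an $O(\alpha)$-approximate weighted dominating set in graphs of arboricity $\alpha$. Their amortized time per edge update is $O(\alpha\log(Cn))$, where $C$ is the weight ratio.
- Bosek, Nadara, Pilipczuk and Zych-Pawlewicz [6] maintain an $O(d^2)$-approximate unweighted dominating set in $d$-degenerate graphs.

**New results.** Fix $h\ge4$. Hidden constants, including the degree of $\operatorname{poly}(1/\varepsilon)$, may depend on $h$. Arithmetic on weights has unit cost.

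**Theorem 1.** Let $0<\varepsilon<1$, and suppose that $G$ is $K_h$-minor-free at all times. There are deterministic data structures with the following **worst-case** update times.

- **(a)** A number in $[(1-\varepsilon)\mathrm{IS},\mathrm{IS}]$ can be maintained in time $2^{O(1/\varepsilon^3)}\log^7 n$ per update.
- **(b)** With no degree bound, a number in $[\mathrm{DS},(1+\varepsilon)\mathrm{DS}]$ can be maintained in time $2^{\operatorname{poly}(1/\varepsilon)}\log^{13}n$ per edge update. Changing $w(v)$ costs $O(1+\deg v)$ times as much.
- **(c)** With no degree bound, such a number can also be maintained in time $2^{\operatorname{poly}(1/\varepsilon)}(\log n)^{O(\log\log n)}$ per update of any kind.

Queries take constant time. Initialization takes time $2^{\operatorname{poly}(1/\varepsilon)}n\log^{O(1)}n$ in (a) and (b), and $2^{\operatorname{poly}(1/\varepsilon)}n(\log n)^{O(\log\log n)}$ in (c).

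Parts (a) and (b) cover every setting of the main theorem of [1]. They replace amortized $n^{o(1)}$ time by worst-case polylogarithmic time, allow any excluded minor, and make the dependence on $\varepsilon$ singly exponential. Parts (b) and (c) remove the degree bound.

As in [1], we maintain values rather than explicit solutions. For domination under weight changes at high-degree vertices, our bound (c) is slightly above polylogarithmic.

**Method and credit.** We maintain a shallow decomposition of $G-X$ for a light set $X$. The size of its boundaries depends only on $h$, so any top part can be rebuilt repeatedly without increasing the width. Growth of the width is what limits the number of levels in [1]. For domination, we construct a weighted core that makes vertex deletion affordable.

Several ingredients come from earlier work.

- Opening the ancestors of updated vertices, and rebuilding at geometric time scales, follow [1]. Using vertices and edges as leaves follows [3].
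- The marking step in Lemma 4 follows Kim et al. [7].
- We use background rebuilding [8], persistence [9] and pessimistic estimators [10].
- Domination cores originate in [11]. Ours is a weighted hypergraph analogue of Solomon's sparsifier [12].
- Bounded-outdegree orientations are used in related ways in [13, 14].

## 2. Tools

For a weight function $\nu$, write $\nu(S)=\sum_{v\in S}\nu(v)$. We use five published results.

- **(T1)** $K_h$-minor-free graphs are $O(1)$-degenerate [15].
- **(T2)** Given an $N$-vertex $K_h$-minor-free graph with nonnegative edge weights and $\delta\in(0,1)$, one can delete an $O(\delta)$ fraction of the edge weight so that any two vertices in one remaining component were originally at distance $O(1/\delta)$ [16]. The algorithm performs $O(1)$ rounds of breadth-first layering and cuts the lightest residue class each time. It is deterministic and takes time $O(N/\delta)$.
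- **(T3)** For $k\ge1$, the vertices of a $K_h$-minor-free graph can be partitioned in polynomial time into $k+1$ sets such that deleting any one of them leaves treewidth $O(k)$ [17].
- **(T4)** For an $N$-vertex graph of treewidth at most $k$, a tree decomposition of width $O(k)$ can be found in time $2^{O(k)}N^{O(1)}$ [18].
- **(T5)** In a dynamic graph of bounded arboricity, an explicit orientation of bounded outdegree can be maintained deterministically. Each update takes $O(\log^3n)$ worst-case time and causes $O(\log^3n)$ reversals [19].

A $c$-degenerate graph has an orientation of outdegree at most $c$. Charging each edge to its tail gives
$$\sum_{uv\in E}\min(\nu(u),\nu(v))\le c\,\nu(V)\qquad\text{for }\nu\ge0.\tag{1}$$

**Lemma 2.** Let $J$ be $K_h$-minor-free, let $T\subseteq V(J)$, and consider a family of disjoint connected vertex sets in $J-T$. Its members have $O(|T|)$ distinct nonempty neighborhoods in $T$. Only $O(|T|)$ members have $h$ or more neighbors in $T$.

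*Proof.* Start with the edgeless graph on $T$ and process the members in turn. If a member has two neighbors in $T$ that are not yet joined, join one such pair. The resulting graph is a minor of $J$. By (T1), it has $O(|T|)$ edges and $O(|T|)$ nonempty cliques. Every clique has fewer than $h$ vertices, and the neighborhood of a member that added no edge is a clique. ∎

**Lemma 3.** Let $J$ be $K_h$-minor-free, with maximum degree at most $\Delta\ge2$ and vertex weights $\nu\ge0$. In time $\Delta^{O(1/\delta)}|V(J)|$, one can delete vertices of total weight $O(\delta)\nu(V(J))$ so that every remaining component has $\Delta^{O(1/\delta)}$ vertices and treewidth $O(1/\delta)$.

*Proof.* Apply (T2) with edge weights $\min(\nu(u),\nu(v))$, and delete the lighter end of each cut edge. By (1), this costs $O(\delta)\nu(V(J))$. Each remaining component lies in a ball of radius $O(1/\delta)$, which bounds its size. Apply (T3) to each component with $k=\lceil1/\delta\rceil$, and delete the lightest part. ∎

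## 3. Decompositions with small boundaries

Fix $\delta\in(0,1)$. We write $f$ for any quantity bounded by $2^{O(\delta^{-3})}$. The parameters $k=O(1/\delta)$ and $r=2^{O(\delta^{-3})}$ are chosen large enough for the construction in Lemma 4.

### 3.1 Definitions

An *atom* is a singleton $\{v\}$ or an edge $\{u,v\}$ of $G$. A *partial decomposition* is a rooted forest whose leaves are the atoms. Each node $x$ has a *boundary* $\partial x\subseteq V$ with $|\partial x|<h$, and the boundary of a leaf is its atom.

The *bag* $\beta(x)$ of an inner node is the union of its children's boundaries. We require $\partial x\subseteq\beta(x)$, and say that $x$ *forgets* the vertices of $\beta(x)\setminus\partial x$. We also require two conditions.

- **(D1)** Each inner node $x$ has at most $r$ children. Making each child's boundary a clique gives a graph on $\beta(x)$ of treewidth at most $k$.
- **(D2)** If $|\partial x|\ge2$, then either $\partial x$ is an edge atom in the subtree of $x$, or $x$ has a *witness*. A witness is a connected set $W_x\subseteq V\setminus\partial x$ such that every vertex of $\partial x$ has a neighbor in $W_x$, and every atom meeting $W_x$ lies below $x$.

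The following observation is immediate.

> $(*)$ Moving upward from an atom containing $v$, the vertex $v$ stays in the boundaries until we meet a node that forgets it, or finish at a root. Every occurrence of $v$ in a bag or boundary arises in this way.

A vertex is *exposed* if it lies in the boundary of a root. An exposed vertex is *stale* if some node also forgets it.

A *decomposition* is a partial decomposition with a single root, whose boundary is empty. Its *deletion set* $X$ consists of the vertices forgotten by more than one node.

### 3.2 Assembly

**Lemma 4.** Suppose we are given a partial decomposition of a $K_h$-minor-free graph, with $m$ roots and exposed set $U$, and weights $\nu:U\to\mathbb R_{\ge0}$. In time $fm\log n$, we can add nodes above the roots to obtain a decomposition such that:

1. the height increases by $O(\log n)$;
2. each vertex is forgotten by at most $r$ new nodes;
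3. the set $Y$ of non-stale vertices of $U$ that become forgotten more than once satisfies $\nu(Y)\le\delta\nu(U)$.

*Proof.* It suffices to obtain $O(\delta)$ in item 3 and then rescale $\delta$.

Order $U$ by nonincreasing weight, and let $\nu_i$ be the $i$th weight. Put $q=\lceil\delta^{-2}\rceil$. We have $\sum_{2^j\le|U|}2^j\nu_{2^j}\le2\nu(U)$. Hence, for some residue $j_0\in\{0,\dots,q-1\}$,
$$\sum_{j\equiv j_0\ (\mathrm{mod}\ q),\ 2^j\le |U|}2^j\nu_{2^j}\le2\delta^2\nu(U).\tag{2}$$

We perform one round for each value $g=2^j$ in this sum, in decreasing order, and a last round with $g=0$. After round $g$, at most $2g$ vertices will be exposed, including the first $g$ vertices of $U$. Thus at most $2^{q+1}\max(g,1)$ vertices are exposed when round $g$ begins. A round has five steps.

*Step 1: merge equal boundaries.* Join each family of roots with the same boundary by a binary tree of new nodes with that boundary. These nodes inherit (D2) from a child.

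Let $I$ be the bipartite incidence graph between the exposed vertices and the current roots. Let $Q$ be the graph on the exposed vertices in which each root boundary is made a clique.

Witnesses of distinct roots are disjoint and contain no exposed vertex. Contracting them shows that $I$ arises from a minor of $G$ by subdividing edges and adding nodes of degree at most one. Hence $I$ is $K_h$-minor-free.

By Lemma 2, the root boundaries have $O(|S|)$ distinct nonempty intersections with any set $S$ of exposed vertices. Therefore $Q$ is $O(1)$-degenerate, and the number of edges of $I$ is linear in the number of exposed vertices.

*Step 2: choose terminals.* Let $T$ consist of the first $g$ vertices of $U$ and the $g$ exposed vertices of largest degree in $I$. Let $F$ be the set of the other exposed vertices. Every vertex of $F$ has degree at most $\Delta=O(2^q)$ in $I$; we take $\Delta\ge h$. If $g>0$, every vertex of $F$ has weight at most $\nu_g$.

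*Step 3: make components small.* For each edge $uv$ of $Q[F]$, choose a root $x_{uv}$ whose boundary contains $u$ and $v$. Give each root $x$ the weight
$$\sum_{uv:\,x_{uv}=x}\min(\nu(u),\nu(v)),$$
and keep the weights $\nu$ on $F$. By (1), the total weight of $I-T$ is $O(\nu(F))$.

Let $R'$ be the set deleted by Lemma 3 from $I-T$. Let $R_1$ consist of $R'\cap F$ and the lighter end of every edge $uv$ with $x_{uv}\in R'$. Then
$$\nu(R_1)=O(\delta)\nu(F).\tag{3}$$

Put $Q_1=Q[F\setminus R_1]$. The ends of each edge of $Q_1$ have a common neighbor in $I-T-R'$. Thus the components of $Q_1$ have size $\Delta^{O(1/\delta)}\le f$.

Take a tree decomposition of $I-T-R'$, replace each root by its boundary, and restrict all bags to $F\setminus R_1$. This gives a tree decomposition of $Q_1$ of width $O(1/\delta)$.

*Step 4: make each component see fewer than $h$ terminals.* Let $I_1$ be the subgraph of $I$ induced by $F\setminus R_1$ and the roots adjacent to this set. Its components have size at most $f$. Its treewidth is $O(1/\delta)$, because each root's neighborhood in $I_1$ is a clique of $Q_1$.

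Call a connected vertex set of $I_1$ *bad* if it has at least $h$ neighbors in $T$, in the graph $I$. In each component of $I_1$, compute a rooted tree decomposition by (T4). While a bad set of undiscarded vertices exists, do the following:

- choose a lowest node $b$ such that the bags at or below $b$ together contain such a set;
- record that set and mark the bag of $b$;
- discard all vertices in the bags at or below $b$.

The recorded sets are disjoint, so Lemma 2 bounds their number by $O(g)$.

Every bad set meets a marked bag. Otherwise, consider the first iteration that discards one of its vertices. The set is connected and avoids the bag of $b$, so it lies within the subtree of one child of $b$. This contradicts the choice of $b$.

Let $R_2$ consist of the vertices of $F$ that lie in a marked bag, or in the boundary of a root that lies in a marked bag. Then $R_2=\emptyset$ when $g=0$. Otherwise $|R_2|=O(g/\delta)$, so
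$$\nu(R_2)=O(g\nu_g/\delta).\tag{4}$$

*Step 5: forget $F$.* Let $R$ consist of $R_1$, $R_2$ and the stale vertices of $F$. Give every root $x$ whose boundary meets $R$ a new parent with boundary $\partial x\setminus R$. This preserves (D2): a witness remains valid, and an edge boundary shrinks to size at most one.

Each root boundary now meets at most one component $C$ of $Q[F\setminus R]$. For each such $C$, create a node $y$ whose children are the roots with boundaries meeting $C$. Put $\partial y=\beta(y)\cap T$.

The set $C$ together with its neighbors in $I$ is connected in $I_1$ and avoids the marked bags. It is therefore not bad, so $|\partial y|<h$. The node $y$ has at most $\Delta|C|$ children. Its bag graph is $Q[C]$ with fewer than $h$ additional vertices. This proves (D1).

The union of $C$ and the children's witnesses is a witness for $y$. Indeed, any two vertices in a child's boundary are adjacent or are joined through that child's witness. This gives connectivity and adjacency to all of $\partial y$. No vertex of $C$ was forgotten earlier, so $(*)$ puts all atoms meeting $C$ below $y$.

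Exactly $T$ is now exposed, and the round ends. After the last round, apply Step 1 once more to obtain a single root.

*The three guarantees.* A vertex is forgotten in only one round, by at most $\Delta$ nodes. This proves item 2.

Every vertex of $Y$ belongs to $R_1\cup R_2$ in some round. The sets $F$ of different rounds are disjoint. Summing (3) and (4) and applying (2) gives $\nu(Y)=O(\delta)\nu(U)$.

For item 1, give the initial roots level zero, and each new node level one more than the largest level of its children. In Step 1, first join roots of equal level as long as possible, then join the rest in increasing order of level. This at most doubles $\sum_{\text{roots}}2^{\text{level}}$. Step 5 at most quadruples this sum. It starts at $m=O(n)$ and there are $O(\log n)$ rounds, so the final level is $O(\log n)$.

Finally, the numbers of exposed vertices sum to $O(|U|)=O(m)$ over all rounds. Apart from sorting and dictionary operations, all superlinear computations take place in components of size at most $f$. The total time is $fm\log n$. ∎

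Applying Lemma 4 to the forest of isolated leaves builds a decomposition from scratch.

### 3.3 Optimization on a decomposition

Let each atom carry a constant-size *label*. Given states in $\{0,1,\bot\}$ for the atom's vertices, the label specifies a cost in $\mathbb R\cup\{+\infty\}$ for *serving* each subset of those vertices, including the empty subset.

For $X\subseteq V$, let $\operatorname{val}(X)$ be the minimum total cost of choosing a state for each vertex and a served subset for each atom, subject to two rules:

- vertices of $X$ have state $\bot$;
- every other vertex has state $0$ or $1$ and is served by at least one atom.

A decomposition with deletion set $X$ computes $\operatorname{val}(X)$ by dynamic programming. Give each node its own copy of every vertex it forgets. Assign each occurrence of a vertex in an atom to the copy reached in $(*)$. A vertex outside $X$ has only one copy, and we force all copies of vertices in $X$ to have state $\bot$. Splitting vertices into copies therefore does not change the problem.

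The table of a node $x$ is indexed by states on $\partial x$ and a subset of $\partial x$ that must be served. It stores the least cost of the atoms in the subtree of $x$, with both rules enforced for all copies forgotten in that subtree.

By (D1) and (T4), this table can be computed from the children's tables in time $2^{O(k)}r^{O(1)}\le f$. Use the standard dynamic program on the bag graph, with a state and a "served" bit for each vertex. Each child's boundary is a clique, so its table can be incorporated at a single bag. The root table contains $\operatorname{val}(X)$.

We store these tables and, for each vertex, the set of nodes that forget it.

### 3.4 Repair

Every decomposition below results from at most $\lceil\log_2n\rceil+1$ successive assemblies. Its height is therefore $O(\log^2n)$, and each vertex is forgotten $O(r\log n)$ times.

**Lemma 5.** There is $\Lambda=2^{O(\delta^{-3})}\log^3n$ with the following property. Take such a decomposition, with deletion set $X$. Suppose at most $b$ atoms are inserted, deleted or relabelled, and the graph remains $K_h$-minor-free. Let $P$ be a set of at most $b$ vertices that contains all vertices of these atoms.

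We can find a set $U(P)\supseteq P$ of size at most $\Lambda b$. Given any weights $\nu\ge0$ on $U(P)$, we can then compute a decomposition of the new graph, with its tables, whose deletion set $X'$ satisfies
$$X'\subseteq(X\setminus P)\cup Y,\qquad Y\subseteq U(P),\qquad \nu(Y)\le\delta\nu(U(P)).\tag{5}$$
The total time is $fb\log^4n$.

*Proof.* Remove the leaves of deleted or relabelled atoms, all nodes that forget a vertex of $P$, and all their ancestors. Add the inserted and relabelled atoms as isolated leaves. We remove $O(br\log^3n)$ nodes and obtain $O(br^2\log^3n)$ roots.

Every surviving node keeps its entire subtree. The vertices of its witness are forgotten in that subtree. They are therefore outside $P$, and their incident edges are unchanged. So we have a partial decomposition of the new graph.

Let $U(P)$ be its exposed set. No remaining node forgets a vertex of $P$, so $P\subseteq U(P)$. Apply Lemma 4.

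Consider a vertex $v$ forgotten by a surviving node. Then $v\notin P$, and there are two cases.

- If all old nodes forgetting $v$ survive, then by $(*)$ it is not exposed, and no new node forgets it.
- Otherwise $v\in X$, and by $(*)$ it is exposed. A new node forgets it, so $v\in X'$.

In both cases, $v\in X'$ if and only if $v\in X$. Hence all surviving tables remain valid, and only the new nodes need tables. Every other vertex of $X'$ was exposed and not stale, so it lies in the set $Y$ of Lemma 4. This proves (5). ∎

## 4. Dynamic deletion sets

In this section, an update inserts, deletes or relabels one atom. Time is measured in updates.

### 4.1 A worst-case schedule

Fix an even integer $B\ge2$, and let $L\ge1$ be least with $B^L\ge n$. For a time $t$, define
$$t_0=t,\qquad t_s=\max\{0,(\lfloor t/B^s\rfloor-1)B^s\}\quad(1\le s\le L).$$
Then $t_L\le\dots\le t_0$ and $t-t_s<2B^s$.

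Consider a chain of memory states $\mathcal S_L(t),\dots,\mathcal S_0(t)$. The first is built from scratch from the input at time $t_L$. For $s<L$, a deterministic procedure obtains $\mathcal S_s(t)$ from $\mathcal S_{s+1}(t)$ and the updates in $(t_{s+1},t_s]$. We call these updates *batch $s$*.

**Lemma 6.** If producing level $s$ takes time at most $\tau B^{s+1}$ for every $s$, then $\mathcal S_0(t)$ can be maintained with $O(LB\tau)$ operations on persistent memory per update.

*Proof.* For $s\ge1$, the state $\mathcal S_s(t)$ depends on $t$ only through the block number $i=\lfloor t/B^s\rfloor$. Build the states for blocks $0$ and $1$ at initialization. For $i\ge2$, spread the construction over the $B^s/2$ updates that follow time $(i-1)B^s$. All the input it needs is known by that time.

If $s<L$, the required state of level $s+1$ is ready as well. It was either built at initialization or completed by time
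$$(\lfloor i/B\rfloor-\tfrac12)B^{s+1}\le(i-1)B^s.$$
Each level runs one construction at a time, at $O(B\tau)$ operations per update. Build $\mathcal S_0(t)$ during update $t$. Persistence lets each construction modify its starting state without affecting other users of that state. ∎

We store memory in balanced search trees with path copying [9]. This costs a further factor $O(\log n)$, apart from terms absorbed in $f$. Initialization uses $O(\tau B^2n)$ operations.

### 4.2 One light deletion set

**Proposition 7.** Suppose the label of each singleton $\{v\}$ also specifies a number $\mu(v)\ge0$. For $\gamma\in(0,1)$, we can maintain $\operatorname{val}(X)$ for some set $X$ with $\mu(X)\le\gamma\mu(V)$, in worst-case update time $2^{O(\gamma^{-3})}\log^7n$.

*Proof.* Put $\delta=\gamma/10$. Let $B$ be the least even integer with $B^3\ge7\Lambda$, so that $B\le f\log n$. Each memory state contains the input, a decomposition, and a search tree of the vertices ordered by $\mu$.

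Let $\mu_s$ denote $\mu$ at time $t_s$. For $s\ge1$, let $\theta_s$ be its $(3B^s)$th largest value, or zero if $3B^s>n$. Put $\theta_0=\infty$. At level $s$ we use the truncated weights
$$\nu_s(v)=\min(\mu_s(v),\theta_s).$$

Build level $L$ by Lemma 4. For $s<L$, apply Lemma 5 with the set $P_s$ consisting of

- the vertices of all atoms updated in batch $s$, and
- all vertices $v$ with $\mu_{s+1}(v)>\theta_{s+1}$.

We may take $b=7B^{s+1}$. Lemma 6 applies with $\tau=f\log^4n$, and gives update time $f\log^7n$.

It remains to bound the deletion set $X$ at level zero. Let $U_s$ and $Y_s$ be the sets $U$ and $Y$ of the assembly at level $s$. Then $|U_s|\le B^{s+4}$.

By (5), each $v\in X$ belongs to some $Y_s$ and to none of $P_0,\dots,P_{s-1}$. Its value $\mu(v)$ has not changed since $t_s$ and is at most $\theta_s$, so it equals $\nu_s(v)$. Thus
$$\mu(X)\le\sum_s\nu_s(Y_s)\le\delta\sum_s\nu_s(U_s).$$

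Let $a_1\ge a_2\ge\cdots$ be the current values of $\mu$, padded with zeros. Fewer than $2B^s$ values have changed since $t_s$. So for $i>2B^s$, the $i$th largest value of $\mu_s$ is at most $a_{i-2B^s}$. For $s\ge1$, this gives $\theta_s\le a_{B^s}$ and
$$\nu_s(U_s)\le3B^sa_{B^s}+\sum_{B^s<i\le B^{s+4}}a_i.$$
This inequality also holds for $s=0$, since $\nu_0=\mu$.

Monotonicity gives $\sum_sB^sa_{B^s}\le2\mu(V)$. Each index $i$ lies in at most four of the intervals $(B^s,B^{s+4}]$. Hence $\mu(X)\le10\delta\mu(V)=\gamma\mu(V)$. ∎

**Proof of Theorem 1(a).** Make all service free. A singleton $\{v\}$ costs $-w(v)$ in state $1$, and an edge costs $+\infty$ if both ends have state $1$. All other costs are zero. Then $-\operatorname{val}(X)$ is the maximum weight of an independent set in $G-X$, so it lies in $[\mathrm{IS}-w(X),\mathrm{IS}]$.

By (T1), $G$ is $c$-colorable for a constant $c$, so $w(V)\le c\,\mathrm{IS}$. Apply Proposition 7 with $\mu=w$ and $\gamma=\varepsilon/c$. ∎

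### 4.3 A family in which every vertex is rarely deleted

The next proposition is needed only for Theorem 1(c).

**Proposition 8.** For $\gamma\in(0,1)$, we can maintain $\operatorname{val}(X_1),\dots,\operatorname{val}(X_K)$, where $K=O(\gamma^{-2}\log^3n)$ and every vertex belongs to at most $\gamma K$ of the sets $X_j$. The worst-case update time is $2^{O(\gamma^{-6})}(\log n)^{O(\log\log n)}$.

*Proof.* Use Lemma 6 with $B=2$, and put
$$\delta=\gamma/8,\qquad \lambda=\frac{\delta}{L+1},\qquad K=\lceil\lambda^{-2}\ln n\rceil,\qquad m=\lceil\log_2(L+1)\rceil.$$
A memory state contains $K$ decompositions. We describe how to process one batch.

Let $P_0$ consist of the vertices of the updated atoms. Write $U_j(\cdot)$ for the set given by Lemma 5 in decomposition $j$, and define the nested sets
$$P_{i+1}=\bigcup_{j=1}^KU_j(P_i)\qquad(0\le i\le m).$$

For the analysis, let $J\in\{0,\dots,m\}$ be random, with $\Pr[J\ge i]=2^{-i}$. Put $\rho(v)=\Pr[v\in P_J]$ and $\rho'(v)=\Pr[v\in P_{J+1}]$. Considering the first set $P_i$ that contains $v$ gives
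$$\rho'(v)\le2\rho(v)+2^{-m}.\tag{6}$$
For $v\in P_{m+1}$, define
$$y_j(v)=\mathbf 1[v\in X_j]\,(1-\rho(v))+\delta\rho'(v).$$

Process $j=1,\dots,K$ in order, using weights $\nu_j$ supported on $P_{m+1}$. Initially $\nu_1=1$ on that set. By (5), repairing decomposition $j$ with the set $P_J$ and the weights $\nu_j$ gives
$$\mathbb E\,\nu_j(X_j')\le\sum_v\nu_j(v)y_j(v).$$
Try all $m+1$ values of $J$, and keep the result that minimizes $\nu_j(X_j')$. Then set
$$\nu_{j+1}(v)=\nu_j(v)\bigl(1+\lambda(\mathbf 1[v\in X_j']-y_j(v))\bigr).$$

The total weight never increases, so $\nu_{K+1}(v)\le n$. Each factor has the form $1+u$ with $|u|\le2\lambda\le1/2$, and there $\ln(1+u)\ge u-u^2$. Therefore
$$\sum_j\bigl(\mathbf 1[v\in X_j']-y_j(v)\bigr)\le4\lambda K+\frac{\ln n}{\lambda}\le5\lambda K.$$

Let $\phi(v)$ and $\phi'(v)$ be the fractions of deletion sets containing $v$ before and after the batch. For $v\in P_{m+1}$, inequality (6) gives
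$$\phi'(v)\le(1-\rho(v))\phi(v)+2\delta\rho(v)+\delta2^{-m}+5\lambda\le\max(\phi(v),2\delta)+6\lambda.$$
For every other vertex, $\phi'(v)\le\phi(v)$ by (5).

Build level $L$ in the same way, taking all $P_i=V$ and $X_j=\emptyset$, and assembling from isolated leaves. After all $L+1$ levels, every fraction is at most $2\delta+6\lambda(L+1)=\gamma$.

For batch $s$, we have $|P_i|\le(K\Lambda)^i\cdot4\cdot2^{s+1}$. Thus Lemma 6 applies with $\tau=(f\log n)^{O(m)}$. The time bound follows from $m=O(\log\log n)$ and $\delta^{-3}m\le\delta^{-6}+m^2$. ∎

## 5. Domination without a degree bound

Use (T5) to maintain an orientation of $G$. Let $A(v)$ consist of $v$ and its out-neighbors, so that $|A(v)|\le d$ for a constant $d$. A vertex $u$ dominates $z$ exactly when $u\in A(z)$ or $z\in A(u)$.

Let $\mathcal A$ be the family of all nonempty subsets of the sets $A(v)$. Define
$$p(z)=\min_{u\in N[z]}w(u),\qquad \omega(C)=\min_{u\in C}w(u)\quad(C\in\mathcal A).$$
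We call $p(z)$ the *price* of $z$. If $C\subseteq A(z)$, then $p(z)\le\omega(C)$.

Let $G^+$ be the graph on $V$ in which every $A(v)$ is made a clique. Let $\Gamma$ be the graph on $\mathcal A$ in which distinct sets $C,C'$ are adjacent when $C\cup C'\in\mathcal A$.

**Lemma 9.** Both $G^+$ and $\Gamma$ are $O(1)$-degenerate.

*Proof.* Fix $S\subseteq V$. By Lemma 2, only $O(|S|)$ vertices belong to $S$ or have at least $h$ neighbors in $S$. Each creates at most $d^2$ edges of $G^+[S]$. The other vertices have $O(|S|)$ distinct nonempty neighborhoods in $S$, each containing fewer than $h^2$ pairs. Thus $G^+[S]$ has $O(|S|)$ edges.

Order $V$ so that each vertex has $O(1)$ later neighbors in $G^+$. Orient each edge $CC'$ of $\Gamma$ away from a set containing the first vertex of $C\cup C'$. Every out-neighbor of $C$ is then contained in the set formed by the first vertex of $C$ and its later neighbors. So the outdegrees in $\Gamma$ are bounded. ∎

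### 5.1 A weighted domination core

Fix $\eta\in(0,1)$. Let $M$ be a sufficiently large constant multiple of $1/\eta$, and put $M_j=M^{d+1-j}$.

Start with $Z_{d+1}=\{z:p(z)>0\}$. For $j=d,\dots,1$, obtain $Z_j$ as follows. Each $C\in\mathcal A$ of size $j$ lists the vertices $z\in Z_{j+1}$ with $C\subseteq A(z)$. The list is sorted by nondecreasing price, with ties broken by vertex name. The set $C$ *accepts* $z$ if the total price of the entries before $z$ is less than $M_j\omega(C)$. Otherwise it *rejects* $z$.

Let $Z_j$ consist of the vertices of $Z_{j+1}$ rejected by no set of size $j$. Finally, put $Z=Z_1$.

**Lemma 10.**

1. $p(Z)=O(\eta^{-d})\,\mathrm{DS}$.
2. Every set $S$ that dominates $Z$ satisfies $\mathrm{DS}\le(1+\eta)w(S)$.
3. For fixed $w$, changing one pair $(A(z),p(z))$ changes $Z$ by $O(1)$ vertices. These changes can be found in time $O(\log n)$.

*Proof.* A set $C$ of size $j$ accepts total price at most $(M_j+1)\omega(C)\le2M_j\omega(C)$. If it rejects anything, it accepts total price at least $M_j\omega(C)$. The sets $Z_i$ are nested, so whenever $|C|\ge i$,
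$$p(\{z\in Z_i:C\subseteq A(z)\})\le2M_i\omega(C).\tag{7}$$

*Item 1.* Fix $u\in V$. By (7), the vertices $z\in Z$ with $u\in A(z)$ have total price at most $2M_1w(u)$. The vertices of $A(u)$ have total price at most $dw(u)$. Sum over the vertices $u$ of an optimal dominating set.

*Item 2.* Suppose that $S$ dominates $Z_j$. Let $\mathcal C$ be the family of sets of size $j$ that are disjoint from $S$ and reject some vertex. Put $W=\sum_{C\in\mathcal C}\omega(C)$.

Each $z\in Z_{j+1}\setminus Z_j$ is rejected by a set $C\subseteq A(z)$, which either meets $S$ or belongs to $\mathcal C$. So adding a cheapest vertex of every $C\in\mathcal C$ extends $S$ to dominate $Z_{j+1}$, at cost at most $W$.

We now bound $W$. We have
$$M_jW\le\sum_{C\in\mathcal C}\ \sum_{z\text{ accepted by }C}p(z).\tag{8}$$
The terms with $z\in A(u)$ for some $u\in S$ contribute at most $2^dd\,w(S)$.

Let $\mathcal F=\mathcal C\cup\{\{u\}:u\in S\}$. For every other term $(C,z)$, the set $A(z)$ contains some $C'\in\mathcal F$ different from $C$:

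- If $S$ dominates $z$, take $C'=\{u\}$ with $u\in S\cap A(z)$.
- Otherwise $z\notin Z_j$. Take a set $C'$ of size $j$ that rejects $z$. It is disjoint from $S$, and it differs from $C$ because $C$ accepts $z$.

In both cases $CC'$ is an edge of $\Gamma[\mathcal F]$ and $|C\cup C'|\ge j+1$. By (7), the terms assigned to a given ordered pair $(C,C')$ sum to at most $2M_{j+1}\min(\omega(C),\omega(C'))$.

Apply (1) to $\Gamma[\mathcal F]$, whose total weight is $W+w(S)$. Inequality (8) becomes
$$M_jW\le cM_{j+1}(W+w(S))$$
for a constant $c$ independent of $M$. Thus $W\le c\,w(S)/(M-c)$.

Repeat this extension for $j=1,\dots,d$. The weight grows by a factor of at most $(1+c/(M-c))^d\le1+\eta$. The vertices outside $Z_{d+1}$ can then be dominated for free.

*Item 3.* Inserting or deleting an entry $z$ in one list shifts the preceding sum of each later entry by $p(z)>0$. These sums are at least $p(z)$ apart, because the list is sorted. So at most one other entry crosses the acceptance threshold. A search tree with subtree sums finds it in time $O(\log n)$.

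Each vertex occurs in at most $2^d$ lists. One insertion into or deletion from $Z_{j+1}$ therefore causes at most $1+2^d$ changes in $Z_j$. Delete $z$ with its old data, insert it with its new data, and propagate the changes through the $d$ rounds. ∎

### 5.2 Proof of Theorem 1(b)

Take $\eta=\varepsilon/6$. Put $\pi(z)=p(z)$ for $z\in Z$, and $\pi(z)=0$ otherwise.

**Labels.** A singleton $\{v\}$ in state $1$ costs $w(v)$ and serves $v$. In state $0$, it may serve $v$ at cost $\pi(v)$. An edge may serve an endpoint for free if its other endpoint has state $1$. No other service is allowed, and there are no other costs. Thus
$$\operatorname{val}(X)=\min_{S\subseteq V\setminus X}\Bigl(w(S)+\pi\bigl(V\setminus(X\cup N[S])\bigr)\Bigr).$$
Take a minimizing $S$ and add a cheapest dominator of each undominated vertex of $Z$. Lemma 10 gives
$$\mathrm{DS}\le(1+\eta)(\operatorname{val}(X)+\pi(X)).\tag{9}$$

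**Deletion costs.** Maintain a bounded-outdegree orientation of $G^+$, using Lemma 9 and (T5). Each $C\in\mathcal A$ induces a tournament in it. Choose a *king* $\kappa(C)\in C$, that is, a vertex that reaches all of $C$ by paths of length at most two in this tournament. A vertex of maximum outdegree in a tournament is always a king. Since the outdegrees in $G^+$ are bounded, each vertex is the king of $O(1)$ sets.

For $C\in\mathcal A$, let $x_C$ be a cheapest vertex $x$ with $C\subseteq A(x)$, with ties broken by name. Define
$$\mu(x)=\sum_{z:\,x\in A(z)}\pi(z)+\sum_{C:\,x_C=x}\pi(\kappa(C)).\tag{10}$$
Then $\mu\ge\pi$ and $\mu(V)=O(\pi(V))=O(\eta^{-d})\,\mathrm{DS}$.

We claim that every $X\subseteq V$ satisfies
$$\operatorname{val}(X)\le\mathrm{DS}+\mu(X).\tag{11}$$

Take an optimal dominating set $D$, and assign each vertex to one of its dominators in $D$. Keep $D\setminus X$, and replace each $x\in D\cap X$ as follows.

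1. Pay the penalty $\pi(z)$ for each vertex $z$ assigned to $x$ with $x\in A(z)$. The remaining vertices assigned to $x$ form a set $C\subseteq A(x)$.
2. While $C\ne\emptyset$ and $x_C\in X$, pay $\pi(\kappa(C))$ and remove $\kappa(C)$ from $C$.
3. If $C$ is still nonempty, take $x_C$. It lies outside $X$, dominates $C$, and costs at most $w(x)$.

The penalties in step 1 are covered by the first sum in (10), summed over $X$. No set $C$ occurs twice in step 2, because different dominators have disjoint assigned sets. Those penalties are therefore covered by the second sum. This proves (11).

**Output.** Choose $\gamma=\Theta(\eta^{d+1})$ small enough that $2\gamma\mu(V)\le\eta\,\mathrm{DS}$ always holds. Apply Proposition 7 and output
$$(1+\eta)(\operatorname{val}(X)+\gamma\mu(V)).$$
Since $\pi(X)\le\mu(X)\le\gamma\mu(V)$, inequalities (9) and (11) place this number between $\mathrm{DS}$ and $(1+\eta)^2\mathrm{DS}\le(1+\varepsilon)\mathrm{DS}$.

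**Update time.** Keep each $N[z]$, and each set $\{x:C\subseteq A(x)\}$, in a search tree ordered by weight. An edge update changes at most two prices and $O(\log^3n)$ sets $A(v)$. Each such change affects $O(1)$ values of $\pi$, by Lemma 10. It also affects $O(1)$ members of $\mathcal A$, vertices $x_C$, and edges of $G^+$.

Apply the deletions in $G^+$ before the insertions, so that it stays sparse. Its orientation undergoes $O(\log^6n)$ reversals in total.

Afterwards, choose kings for the new sets, and keep each old king if it is still valid. Suppose that $z$ ceases to be a king of $C$. Then some arc $u\to v$ was reversed on a shortest path from $z$ in the old tournament on $C$. If it was the first arc of that path, then $z=u$. If it was the second, the old orientation contained $v\to z$. Each reversed arc thus gives $O(1)$ candidates $z$, each with $O(1)$ sets to check.

Every change of $\pi(z)$, $A(z)$, $x_C$ or $\kappa(C)$ affects $O(1)$ terms of (10). Altogether we pass $O(\log^6n)$ updates to Proposition 7. This gives time $2^{\operatorname{poly}(1/\varepsilon)}\log^{13}n$.

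To change $w(v)$, delete the edges at $v$, change the weight, and reinsert the edges. While $v$ is isolated, the weight change affects only $v$ and the set $\{v\}$. To initialize, start from the edgeless graph and insert the $O(n)$ edges. ∎

### 5.3 Proof of Theorem 1(c)

Again take $\eta=\varepsilon/6$. Here the core $Z$ appears only in the analysis, so it need not be maintained.

A singleton $\{v\}$ in state $1$ costs $w(v)$ and serves $v$. An edge oriented $u\to v$ may serve:

- either endpoint for free, if the other has state $1$;
- $u$ for free, if $v$ has state $\bot$;
- $v$ at cost $w(u)$, if $u$ has state $\bot$.

No other service is allowed, and there are no other costs. A weight update relabels at most $d$ atoms. An edge update changes $O(\log^3n)$ atoms.

Let $D$ be an optimal dominating set, and give state $1$ exactly to $D\setminus X$. A vertex $x\in D\cap X$ can serve its in-neighbors for free and each out-neighbor at cost $w(x)$. Hence
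$$\operatorname{val}(X)\le\mathrm{DS}+d\,w(D\cap X).\tag{12}$$

Conversely, take a solution attaining $\operatorname{val}(X)$. Its vertices in state $1$, together with the tails it pays for, have weight at most $\operatorname{val}(X)$. They dominate every $z$ with $A(z)\cap X=\emptyset$. Add a cheapest dominator of every other vertex of $Z$. Lemma 10 gives
$$\mathrm{DS}\le(1+\eta)\Bigl(\operatorname{val}(X)+p(\{z\in Z:A(z)\cap X\ne\emptyset\})\Bigr).\tag{13}$$

Choose $\gamma=\Theta(\eta^{d+1})$ small enough that $d\gamma\le\eta$ and $d\gamma\,p(Z)\le\eta\,\mathrm{DS}$ always hold. Apply Proposition 8, and let $a$ be the average of the values $\operatorname{val}(X_j)$.

Each vertex lies in at most a $\gamma$ fraction of the sets $X_j$, so each $A(z)$ meets at most a $d\gamma$ fraction of them. Averaging (12) and (13) yields
$$(1-2\eta)\mathrm{DS}\le a\le(1+\eta)\mathrm{DS}.$$
We output $a/(1-2\eta)$, which lies in $[\mathrm{DS},(1+\varepsilon)\mathrm{DS}]$. The update time follows from Proposition 8, and initialization is as in part (b). ∎
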